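# Analyticity of long-range scattering for the one-dimensional NLS, and its exact logarithmic loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carles expanded the modified wave and scattering operators of the one-dimensional cubic NLS to third order at the origin. We show that these operators are real analytic, at large states as well as small ones, for every weight $\langle x\rangle^\sigma$ with $\sigma>1/2$. We give all Taylor coefficients at the origin. The operators lose exactly one logarithm of decay. After an explicit change of phase, the wave operators become analytic diffeomorphisms with no loss. The results on wave operators also hold for non-integrable polynomial nonlinearities.

## 1. Introduction

We study
$$i\partial_tu+\tfrac12\partial_x^2u=f(|u|^2)u,\qquad x\in\mathbb R,\tag{1.1}$$
with data in $H^\mu$, in either of two settings:

* the *cubic case*: $f(y)=\lambda y$ with $\lambda\in\mathbb R$, and $\mu=0$ or $\mu=1$;
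* $f$ is a real polynomial with $f(0)=0$ and positive leading coefficient, $\lambda=f'(0)$ has either sign, and $\mu=1$.

The Cauchy problem is globally well posed in $C(\mathbb R;H^\mu)\cap L^4_{\rm loc}L^\infty$ [Caz]. Write $U(t)=e^{it\partial_x^2/2}$ and $D=-i\partial_\xi$, and let $\mathcal Fv=\hat v$ be the unitary Fourier transform.

A solution has *asymptotic state* $u_\pm$ if, for some $\beta>0$, as $t\to\pm\infty$,
$$u=(it)^{-1/2}e^{\frac{ix^2}{2t}\mp i\lambda|\hat u_\pm(x/t)|^2\log|t|}\,\hat u_\pm(x/t)+e,\qquad \|e\|_{L^2}+|t|^{1/2}\|e\|_{L^\infty}=O(|t|^{-\beta}).\tag{1.2}$$
The solution determines $|\hat u_\pm|$, and then $u_\pm$. The modified wave operators are $W_\pm:u_\pm\mapsto u(0)$, and the scattering operator is $S=W_+^{-1}W_-$. The solutions in [C, §§3, 5] satisfy (1.2), so these are the operators studied there.

### Previous results

Let $\Sigma=H^1\cap\mathcal FH^1$. The following results concern the cubic case.

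* **Small data.** Ozawa [O] constructed $W_\pm$, and Hayashi and Naumkin [HN1] constructed $W_\pm^{-1}$. In [HN2] they obtained both in the spaces $\mathcal FH^\sigma$, $1/2<\sigma<1$, with an arbitrarily small loss in $\sigma$.
* **Expansion in the data.** Carles [C] proved $F(\varepsilon v)=\varepsilon v+\varepsilon^3F_3(v)+O(\varepsilon^{5-\eta})$ for $0<\eta<2$. For $F=W_-$ this holds in $\Sigma$, and for $F=S$ in $L^2$, assuming $\langle x\rangle^3v,\langle x\rangle v'\in L^2$. For $F=W_+^{-1}$ it holds in $L^2$, assuming $v\in\Sigma$. He left open higher orders and the behaviour near nonzero states. Analyticity is known in the short-range case [CG]. The expansions in [JS] are in time, which is a different question.
* **Large final states.** Kawamoto and Mizutani [KM] treated $\lambda>0$ and $u_+\in\mathcal FH^{\sigma}$, $\sigma>1$. Shen and Wu [SW, Theorem 1.1] constructed a wave operator $\mathcal FH^\sigma\to L^2$ for $1/2<\sigma\le2$ and both signs of $\lambda$. They also cover the critical equations in dimensions two and three.
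* **Large initial data.** For $\lambda>0$, Deift and Zhou [DZ] proved the asymptotics of Zakharov and Manakov [ZM] in $L^\infty$, for data in $\Sigma$ and in $\mathcal FH^1$. Chen [Ch] showed that modified scattering with a fixed profile can fail for data in $L^1\cap L^2$.

### Results

For $\sigma>1/2$ and $\ell\in\mathbb R$, put
$$X^{\sigma,\ell}=\{v\in H^\mu:\ \langle x\rangle^\sigma\log^\ell(2+|x|)\,v\in L^2\},\qquad X^*=\bigcup_{\sigma,\ell}X^{\sigma,\ell}.$$
Thus $X^{\sigma,0}=\mathcal FH^\sigma$ when $\mu=0$, and $X^{1,0}=\Sigma$ when $\mu=1$. A map is *analytic* if it extends locally to a holomorphic map between the complexifications of the underlying real Banach spaces.

Let $\Lambda(k)=\log(1+k^2)$, and define mutually inverse bijections $G_\pm$ of $X^*$ by
$$\widehat{G_\pm v}=\hat v\,\exp\big(\pm i\lambda\,\Lambda(D)|\hat v|^2\big).$$

**Theorem 1.**

1. Every element of $X^*$ is the asymptotic state at $\pm\infty$ of exactly one solution, and $W_\pm:X^*\to X^*$ is injective. Denote its range by $\mathcal O_\pm$.
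2. For every $X=X^{\sigma,\ell}$, the set $\mathcal O_\pm\cap X$ is open in $X$, and $\Omega_\pm=W_\pm G_\pm$ is an analytic diffeomorphism of $X$ onto $\mathcal O_\pm\cap X$.
3. In the cubic case with $\lambda>0$, we have $\mathcal O_\pm=X^*$.

There is no smallness assumption. In particular, modified scattering is stable under perturbations of the initial datum around every point of $\mathcal O_\pm$.

**Theorem 2.** Let $\sigma>1/2$ and $\ell\in\mathbb R$.

1. The maps $W_\pm:X^{\sigma,\ell+1}\to X^{\sigma,\ell}$ and $W_\pm^{-1}:\mathcal O_\pm\cap X^{\sigma,\ell+1}\to X^{\sigma,\ell}$ are analytic. The domain of $S$ in $X^{\sigma,\ell+2}$ is open and contains $0$, and $S$ is analytic from this domain to $X^{\sigma,\ell}$.
2. In the cubic case, $S:X^{\sigma,\ell+1}\to X^{\sigma,\ell}$ is analytic near $0$, and everywhere if $\lambda>0$. On these sets, with $\gamma$ denoting Euler's constant,
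$$\widehat{Sv}=\hat v\;e^{4i(\log|D|+\gamma)\nu}\,\frac{\Gamma(1+i\nu)}{\Gamma(1-i\nu)},\qquad\nu=\lambda|\hat v|^2.\tag{1.3}$$
3. If $\lambda\ne0$ and $\ell'>\ell$, none of $W_\pm$, $W_\pm^{-1}$ maps a neighbourhood of $0$ in $X^{\sigma,\ell+1}$ into $X^{\sigma,\ell'}$. In the cubic case, neither does $S$.

So the loss in [HN2] can be reduced to one logarithm, and no further.

If a function of $t$ equals a polynomial in $\log|t|$ plus $o(1)$ in $L^2$, its *finite part* (f.p.) at infinity is the constant term of that polynomial.

**Theorem 3.** Let $F$ be $W_\pm$, $W_\pm^{-1}$ or $S$, acting between spaces $X_1\to X_0$ as in Theorem 2(1) or 2(2). There is $M$ such that, whenever $M|\varepsilon|\|v\|_{X_1}<1$,
$$F(\varepsilon v)=\varepsilon v+\sum_{n=3,5,\dots}\varepsilon^nF_n(v),\qquad\|F_n(v)\|_{X_0}\le(M\|v\|_{X_1})^n.$$
Let $(t_0,t_1)$ be $(\pm\infty,0)$, $(0,\pm\infty)$ or $(-\infty,\infty)$, respectively. Set $g_1=v$. For $n\ge2$, let $\mathcal I_n(t)$ be the coefficient of $\varepsilon^n$ in $U(-t)(f(|w|^2)w)$, where $w=\sum_{j<n}\varepsilon^jU(t)g_j(t)$. Then the following finite parts exist, the first defines $g_n$, and the second gives $F_n$:
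$$g_n(t)=-i\ {\rm f.p.}\!\int_{t_0}^t\mathcal I_n,\qquad F_n(v)=-i\ {\rm f.p.}\!\int_{t_0}^{t_1}\mathcal I_n.\tag{1.4}$$

To compare with [C], take the cubic case with $\mu=\sigma=1$. The three expansions become convergent series, and the remainder after the cubic term is $O(\varepsilon^5)$. The series for $W_-$ and $S$ converge in $\Sigma$ as soon as $v\in H^1$ and $\langle x\rangle\log(2+|x|)v\in L^2$. The series for $W_+^{-1}$ converges in $X^{1,-1}$ for $v\in\Sigma$.

**Credit and method.** Two parts of these statements are not new. In the cubic case, existence of an $L^2$ solution with prescribed large asymptotics is due to [SW]. For $\lambda>0$ and $u(0)\in\Sigma$, formula (1.3) is a consequence of [ZM, DZ]; their phase formula also suggests the definition of $G_\pm$.

We linearize about the asymptotic profile, as in [KM, SW], and use the nilpotent structure observed in [BV, SW]. The main new tool is an invertible parametrix for the linearized equation. It remains valid for complexified data and isolates the loss. Integrability is used only for Theorem 1(3), Theorem 2(2) and the last sentence of Theorem 2(3).

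## 2. Preliminaries

Let $H^{\sigma,\ell}$ have norm $\|\langle k\rangle^\sigma\log^\ell(2+|k|)\hat g\|_{L^2}$. For $\sigma>1/2$ and some $n=n(\sigma)$, we have the product and composition estimates
$$\|gh\|_{H^{\sigma,\ell}}\lesssim\|g\|_\infty\|h\|_{H^{\sigma,\ell}}+\|h\|_\infty\|g\|_{H^{\sigma,\ell}},\qquad\|F(g)-F(0)\|_{H^{\sigma,\ell}}\lesssim\|F\|_{C^n}(1+\|g\|_{H^{\sigma,\ell}})^n.\tag{2.1}$$
The Littlewood–Paley proofs [BCD, Ch. 2] are unaffected by the logarithm. Elements of the Banach algebra $\mathcal A^\sigma=\mathbb C\oplus H^\sigma$ multiply $H^m$ for $|m|\le\sigma$. We use the same notation for vectors and matrices. Since $\log|k|$ is locally square integrable,
$$\big\|(1+|\log|D||)g\big\|_{H^{\sigma,\ell}}\lesssim\|g\|_{H^{\sigma,\ell+1}}+\|g\|_{L^1}.\tag{2.2}$$
We also use the following standard fact: a locally bounded map into a Banach space is holomorphic if it is holomorphic when tested against a separating family of continuous functionals.

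Time reversal gives $W_-v=\overline{W_+\bar v}$ and $G_-v=\overline{G_+\bar v}$, so we consider $t\to+\infty$. Put $s=1/t$ and
$$u(t,x)=(it)^{-1/2}e^{ix^2/2t}a_1(s,x/t),\quad\text{that is,}\quad a_1(s)=e^{isD^2/2}\mathcal FU(-t)u(t).\tag{2.3}$$
With $a=(a_1,\bar a_1)^T$ and $J={\rm diag}(i,-i)$, equation (1.1) becomes
$$\partial_sa=\tfrac12JD^2a+\mathcal M(s,a),\qquad\mathcal M(s,a)=s^{-2}f(sa_1a_2)Ja.\tag{2.4}$$
We study (2.4) for general $\mathbb C^2$-valued functions, and call a pair *real* if $a_2=\bar a_1$. Note that $\mathcal M(s,a)-\lambda s^{-1}a_1a_2Ja$ is a polynomial in $(s,a)$.

For $A=(A_1,A_2)^T$, put
$$\nu=\nu(A)=\lambda A_1A_2,\qquad Z=Z_s(A)=s^{\nu J}A.$$
Condition (1.2) says that, for the real pair $A$ with $A_1=\hat u_+$,
$$\|a(s)-Z_s(A)\|_{L^2\cap L^\infty}=O(s^\beta).\tag{2.5}$$

Let $A^\flat$ be the row vector $(A_2,A_1)$. For a scalar multiplier $\varphi$, define
$$N_\varphi h=\lambda JA\,\varphi(D)(A^\flat h),\qquad N=N_1=i\lambda\begin{pmatrix}A_1A_2&A_1^2\\-A_2^2&-A_1A_2\end{pmatrix}.$$
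Since $A^\flat JA=0$,
$$N_\varphi N_{\varphi'}=0\quad\text{for all }\varphi,\varphi'.\tag{2.6}$$
The derivative of $Z$ with respect to $A$ is $s^{\nu J}(I+N\log s)$. Linearizing (2.4) at $Z$, and keeping only the cubic part of $\mathcal M$, gives the operator
$$L=\tfrac12JD^2+s^{-1}V,\qquad V=\nu J+\tilde N,\qquad\tilde N=s^{\nu J}Ns^{-\nu J}.$$

**Conventions for Sections 3 and 4.** Fix $1/2<r<\sigma$ and a real $A^0\in H^\sigma$ of any size. Set
$$\theta=\min\{\tfrac12,\tfrac{\sigma-r}3\},\qquad\delta=\theta/4,\qquad R=s^{-1/4},\qquad\text{so that }R^{-\theta}=s^\delta.$$
We write $g\preceq h$ if, for every $\kappa>0$, there are a ball about $A^0$ in $H^\sigma(\mathbb R;\mathbb C^2)$ and $s_0>0$ such that $g\lesssim s^{-\kappa}h$ for $A$ in the ball and $0<s\le s_0$. The bound is uniform in the frequency $k$ when that variable occurs. In these two sections, $O(s^\alpha)$ denotes a quantity of norm $\preceq s^\alpha$. We shrink the ball and $s_0$ finitely many times.

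Suppose $\rho>1/2$ and that the linear map $\mathcal K:H^\sigma\cap L^1\to H^\rho$ preserves real-valued functions and has norm $\lesssim\log(1/s)$. Then
$$\|e^{i\mathcal K\nu}\|_{\mathcal A^\rho}\preceq1.\tag{2.7}$$
Indeed, (2.1) bounds $e^{i\mathcal K{\rm Re}\,\nu}$ by a power of $\log(1/s)$. The exponential series bounds $e^{-\mathcal K{\rm Im}\,\nu}$ by a constant times $s^{-c\|{\rm Im}\,\nu\|_{H^\sigma\cap L^1}}$, and this exponent tends to $0$ as $A\to A^0$. In particular, $\|s^{\pm\nu J}\|_{\mathcal A^\sigma}\preceq1$.

Fix an even smooth $\chi$ with $1_{[-1,1]}\le\chi\le1_{[-2,2]}$, and put $\Pi=\chi(D/R)$. Then
$$\|(1-\Pi)g\|_{\mathcal A^r}+\|s(\partial_s\Pi)g\|_{\mathcal A^r}\lesssim s^\delta\|g\|_{\mathcal A^{r+\theta}},\qquad\|\Pi g\|_{H^r}\lesssim R^j\|g\|_{H^{r-j}}\quad(j\ge0).\tag{2.8}$$

## 3. The linearized equation

### 3.1. An ordinary differential equation

**Lemma 4.** For $A\in\mathbb C^2$ with $|{\rm Im}\,\nu(A)|<1$ and $\tau>0$, there are matrices $T(\tau,A)$ and $C(A)$ of determinant one, holomorphic in $A$, such that
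$$\tau\partial_\tau T=\tfrac\tau2[J,T]+NT-\nu TJ,\tag{3.1}$$
$$T=\mathsf H(\tau,A)\,(I+N\log\tau)\,C\,e^{-\tau J/2}\tau^{-\nu J},\tag{3.2}$$
where $\mathsf H$ is entire and $\mathsf H(0,A)=I$. Moreover, $|T-I|+|\tau\partial_\tau T|\lesssim1/\tau$ for $\tau\ge1$. This bound is locally uniform in $A$ and also holds for all $A$-derivatives.

*Proof.* For ${\rm Re}\,\alpha>-1$ and $|\arg z|<\pi$, put
$$h(\alpha,z)=\frac1{z\,\Gamma(1+\alpha)}\int_0^\infty e^{-y}y^\alpha(1+y/z)^{-1-\alpha}dy,\qquad g=(z+2\alpha)h-z\partial_zh.$$
Here $z^{-\alpha}h$ is Tricomi's function with parameters $(\alpha+1,1)$ [DLMF, 13.4.4]. Kummer's equation reads $(z\partial_z-\alpha)^2h=z(z\partial_z+1)h$, which is equivalent to $z\partial_zg=\alpha^2h$. This identity and the definition of $g$ give the four entries of (3.1) for
$$T=\begin{pmatrix}g(-i\nu,-i\tau)&-i\lambda A_1^2\,h(i\nu,i\tau)\\ i\lambda A_2^2\,h(-i\nu,-i\tau)&g(i\nu,i\tau)\end{pmatrix}.$$
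The integral shows that $|zh-1|\lesssim1/|z|$ for $|z|\ge1/2$ and $|\arg z|\le3\pi/4$. Cauchy's estimates in $z$ and $A$ give the bounds for $\tau\ge1$.

The matrix $\Phi=Te^{\tau J/2}\tau^{\nu J}$ solves the trace-free system $\tau\Phi'=(\tau J/2+N)\Phi$. Hence $\det T$ is constant, and so equals $1$.

Since $N^2=0$, a second fundamental matrix is $\mathsf H(\tau)(I+N\log\tau)$, where $\mathsf H=\sum\mathsf H_n\tau^n$ is defined by $\mathsf H_0=I$ and $(n-{\rm ad}\,N)\mathsf H_n=\frac12J\mathsf H_{n-1}$. As $({\rm ad}\,N)^3=0$, we have $|\mathsf H_n|\le c^n/n!$, locally uniformly in $A$. The two fundamental matrices differ by a constant right factor $C$. Letting $\tau\to0$ gives $\det C=1$. ∎

### 3.2. A symbol calculus

For a symbol $q(\xi,k)$, continuous in $k$ with values in $\mathcal A^r$, put
$${\rm Op}(q)y=(2\pi)^{-1/2}\int e^{ik\xi}q(\xi,k)\hat y(k)\,dk,\qquad|q|_\rho=\sup_k\|q(\cdot,k)\|_{\mathcal A^\rho},$$
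$$|q|_*=|q|_{r+\theta}+\sup_{k\ne k'}\Big(\frac R{|k-k'|}\Big)^\theta\|q(\cdot,k)-q(\cdot,k')\|_{\mathcal A^{r+\theta}}.$$
These are algebra norms, up to constants.

**Lemma 5.** For $0\le m\le r$, in the operator norm of $H^m$,
$$\|{\rm Op}(q)\|\lesssim|q|_r,\qquad\|{\rm Op}(q){\rm Op}(q')-{\rm Op}(qq')\|\lesssim s^\delta|q|_*|q'|_*.$$

*Proof.* The part of $q$ that is constant in $\xi$ is a bounded Fourier multiplier, so assume $q(\cdot,k)\in H^r$. From $\langle k'\rangle^{2m}\lesssim\langle k\rangle^{2m}+\langle k'-k\rangle^{2m}$ we get
$$\int\frac{\langle k'\rangle^{2m}\,dk}{\langle k'-k\rangle^{2r}\langle k\rangle^{2m}}\lesssim\int\big(\langle k'-k\rangle^{-2r}+\langle k\rangle^{-2r}\big)dk\lesssim1.$$
By Cauchy–Schwarz,
$$\langle k'\rangle^{2m}\Big|\int\hat q(k'-k,k)\hat y(k)dk\Big|^2\lesssim\int\langle k'-k\rangle^{2r}|\hat q(k'-k,k)|^2\langle k\rangle^{2m}|\hat y(k)|^2dk.$$
Integration in $k'$ proves the first bound.

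For the second, the part of $q'$ that is constant in $\xi$ composes exactly. Let $q'_0$ be the remaining part. The symbol of the difference at frequency $k$ is ${\rm Op}(q_k)\langle D\rangle^\theta q'_0(\cdot,k)$, where
$$q_k(\xi,\eta)=\big(q(\xi,k+\eta)-q(\xi,k)\big)\langle\eta\rangle^{-\theta},\qquad|q_k|_r\lesssim R^{-\theta}|q|_*.$$
The first bound with $m=r$ controls this symbol in $H^r$. A second application controls the operator. ∎

### 3.3. The parametrix

**Proposition 6.** For $A$ near $A^0$ and small $s$, there are operators $P$ and $\mathcal E$, holomorphic in $A$ and strongly continuous in $s$, with the following properties on each $H^m$, $0\le m\le r$.

* (a) $P$ is invertible and $\|P^{\pm1}\|\preceq1$.
* (b) $\partial_sP=LP+\mathcal E$, strongly as maps $H^m\to H^{m-2}$, and $\|\mathcal E\|_{H^m\to H^m}\preceq s^{\delta-1}$.
* (c) $\|Py-s^{\nu J}(I+N\log s+N_\Lambda)y\|_{L^2}\preceq s^\delta\|y\|_{H^r}$.

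*Proof.* **Step 1: the symbol.** Put
$$\omega^2=1+k^2+R^2\chi(k/R),\qquad\psi=\log\omega^2,\qquad\tau=s\omega^2.$$
Then $\omega\ge\max\{R,\langle k\rangle\}$ and $|\partial_k\psi|\lesssim1/R$. The function $\dot\psi=\partial_s\psi$ is supported in $|k|\le2R$, and $|s\dot\psi|_*\lesssim1$.

Let $\mathcal T=s^{\nu J}T(\tau,A(\xi))s^{-\nu J}$. Since $\tau\ge s^{1/2}$, Lemma 4, (2.1) and (2.7) give
$$\|\mathcal T-I\|_{\mathcal A^\sigma}+\|\tau\partial_\tau\mathcal T\|_{\mathcal A^\sigma}\preceq\langle\tau\rangle^{-1}.$$
Consequently,
$$|\mathcal T|_*\preceq1,\qquad|k|\,\|\mathcal T-I\|_{\mathcal A^\sigma}\preceq s^{-1/2}.\tag{3.3}$$

Next let $j(y)=\int_0^1(e^{iyz}-1)\,dz/z$. It satisfies
$$yj'(y)=e^{iy}-1,\qquad|j(y)+\log\langle y\rangle|\lesssim1,\qquad|j(y)|\lesssim|y|^\theta.$$
Define
$$\mathsf m_\pm(\eta)=e^{\pm isk\eta}\big(\log(s\omega)+j(\mp sk\eta)\big),\qquad\phi_\pm=\mathsf m_\pm(D)\nu,\qquad E={\rm diag}(e^{2i\phi_+},e^{-2i\phi_-}).$$
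The operators $\mathsf m_\pm(D)$ preserve real-valued functions. We have $s\le s\omega/\langle sk\rangle\le2$ and $|\log(\langle sk\eta\rangle/\langle sk\rangle)|\le|\log|\eta||$. Hence
$$|\mathsf m_\pm|+R\langle\eta\rangle^{-1}|\partial_k\mathsf m_\pm|\lesssim\log(1/s)+|\log|\eta||.$$
Interpolating these two bounds, and using (2.2) and $r+2\theta<\sigma$, we get $|\phi_\pm|_*\lesssim\log(1/s)\|\nu\|_{H^\sigma\cap L^1}$. Apply (2.7) to $\phi_\pm$ and to convex combinations of its values at $k$ and $k'$. This gives $|E|_*\preceq1$. Since $\det\mathcal T=1$, we conclude that
$$p=\mathcal TE\quad\text{satisfies}\quad|p^{\pm1}|_*\preceq1.\tag{3.4}$$

**Step 2: low frequencies.** Regard $p$ as a function of the independent variables $s,\xi,k,\psi$. We claim that for $|k|\le2R$, in $\mathcal A^r$,
$$p=s^{\nu J}(I+N\log\tau)C+O(s^\delta),\qquad\partial_\psi p=s^{\nu J}NC+O(s^\delta).\tag{3.5}$$
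In this region $\tau\lesssim s^{1/2}$, $|sk|\lesssim s^{3/4}$, and $|\mathsf m_\pm-\log(s\omega)|\lesssim\log(1/s)|sk\eta|^\theta$. Therefore $E=(s\tau)^{\nu J}+O(s^\delta)$, and (3.2) gives the first formula.

Also $\partial_\psi\phi_\pm=\frac12\nu(\xi\pm sk)$, so $\partial_\psi E=\nu JE+O(s^\delta)$. By (3.1), $\partial_\psi\mathcal T=\tilde N\mathcal T-\nu\mathcal TJ+O(s^\delta)$. Thus $\partial_\psi p=\tilde Np+O(s^\delta)$, and the second formula follows from $N^2=0$.

**Step 3: definition and invertibility.** Let $\Pi$ act on symbols in the variable $\xi$, and let $C^{-1}$ denote multiplication by $C(A(\xi))^{-1}$. Set
$$Q={\rm Op}(\Pi p)\,e^{sJD^2/2}\,C^{-1},\qquad P=Q\,(I+N_{\Lambda-\psi}).$$
By (2.8), (3.4) and Lemma 5, the products of ${\rm Op}(\Pi p)$ and ${\rm Op}(p^{-1})$, in either order, are $I+O(s^\delta)$. So $Q$ is invertible and $\|Q^{\pm1}\|\preceq1$. Moreover $|\Lambda-\psi|\lesssim\log(1/s)$, and by (2.6) the inverse of $I+N_{\Lambda-\psi}$ is $I-N_{\Lambda-\psi}$. This proves (a).

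**Step 4: the error.** On functions with compactly supported Fourier transform,
$$(\partial_s-L)\big({\rm Op}(q)e^{sJD^2/2}\big)={\rm Op}(\mathcal Lq)e^{sJD^2/2},\qquad\mathcal Lq=\partial_sq-\tfrac{k^2}2[J,q]-kJDq-\tfrac12JD^2q-\tfrac1sVq.$$
With $\psi$ held fixed, (3.1) and $yj'=e^{iy}-1$ give
$$\partial_s\mathcal T=\tfrac{\omega^2}2[J,\mathcal T]+\tfrac1s(V\mathcal T-2\nu\mathcal TJ),\qquad(\partial_s\mp k\partial_\xi)\phi_\pm=\tfrac\nu s,\qquad\partial_sE=kJDE+\tfrac{2\nu}sJE.$$
In $\mathcal Lp$ the terms with an explicit factor $1/s$ cancel. Restoring the dependence of $\psi$ on $s$, we obtain
$$\mathcal Lp=\dot\psi\,\partial_\psi p+\tfrac{\omega^2-k^2}2[J,p]-k[J,\mathcal T-I]DE-kJ(D\mathcal T)E-\tfrac12JD^2p.$$
Apply $\Pi$ and estimate the last four terms in $|\cdot|_r$. The first and fourth of them are $O(R^2)=O(s^{-1/2})$. The other two are $O(Rs^{-1/2})=O(s^{-3/4})$, by (3.3), (2.8) and $H^r\cdot H^{r-1}\subset H^{r-1}$. Furthermore, (2.8) gives
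$$\mathcal L\Pi p-\Pi\mathcal Lp=(\partial_s\Pi)p+\tfrac1s\big(V(1-\Pi)p-(1-\Pi)(Vp)\big)=O(s^{\delta-1}).$$
With (3.5), this proves $\mathcal L\Pi p=\dot\psi\,s^{\nu J}NC+O(s^{\delta-1})$. In particular, the operator identity for $q=\Pi p$ extends to $H^m$ by density, in integrated form.

Write $\equiv$ for equality of operators on $H^m$ modulo $O(s^{\delta-1})$. Lemma 5 shows that $\dot\psi(D)$ commutes, modulo such errors, with multiplication by bounded families in $\mathcal A^\sigma$. Also $e^{sJD^2/2}\dot\psi(D)\equiv\dot\psi(D)$. Hence
$$\partial_sQ-LQ\equiv s^{\nu J}NC\,\dot\psi(D)\,C^{-1}\equiv s^{\nu J}N\dot\psi(D).$$
The same facts give $C^{-1}N_{\dot\psi}\equiv\dot\psi(D)C^{-1}N$. So, by Lemma 5 and (3.5),
$$QN_{\dot\psi}\equiv{\rm Op}(\dot\psi p)\,C^{-1}N\equiv{\rm Op}(\dot\psi\,pC^{-1}N)\equiv s^{\nu J}N\dot\psi(D).$$
Therefore, by (2.6),
$$\mathcal E:=\partial_sP-LP\equiv QN_{\dot\psi}(I+N_{\Lambda-\psi})-QN_{\dot\psi}=0.$$
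This proves (b).

The symbols $\Pi p$ and $\mathcal L\Pi p$ are holomorphic in $A$. They are continuous in $s$, locally uniformly in $k$. The uniform bounds then give holomorphy and strong continuity of $P$ and $\mathcal E$.

**Step 5: the limit $s\to0$.** For all $k$,
$$0\le\psi-\log R^2\le\log(1+\langle k\rangle^2/R^2)\lesssim s^\delta\langle k\rangle^\theta.\tag{3.6}$$
It follows that
$$\big\|(\Pi p)e^{sk^2J/2}-s^{\nu J}(I+N\log(sR^2))C\big\|_{\mathcal A^r}\preceq s^\delta\langle k\rangle^\theta.$$
For $|k|\le2R$ this uses (3.5), and for $|k|>2R$ it follows from (3.4). By Lemma 5, modulo $O(s^\delta)$ as operators $H^r\to L^2$,
$$P=s^{\nu J}(I+N\log(sR^2))(I+N_{\Lambda-\psi})=s^{\nu J}\big(I+N\log s+N_\Lambda-N_{\psi-\log R^2}\big).$$
The last term is $O(s^\delta)$ by (3.6). This proves (c). ∎

**Corollary 7.** Let $0\le m\le r$ and $0<\beta\le\delta$. Let $B(s)$ be strongly measurable operators on $H^m$ with $\|B\|\preceq s^{\beta-1}$. Then the solutions of $\partial_sw=(L+B)w$ in $C((0,s_0];H^m)$ are exactly the functions
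$$w=P(s)\Xi(s)y,\qquad y\in H^m,$$
where $\Xi$ is invertible and $\|\Xi^{\pm1}-I\|\preceq s^\beta$. The statement also holds for the single value $A=A^0$.

*Proof.* Solve $\partial_s\Xi=P^{-1}(BP-\mathcal E)\Xi$ with $\Xi(0)=I$. The coefficient is $O(s^{\beta-1})$, hence integrable, and the bounds follow. Each $P\Xi y$ is a solution. These solutions attain every value at $s_0$. The Cauchy problem at $s_0$ has uniqueness, because $V/s+B$ is locally bounded on $(0,s_0]$. ∎

## 4. The final state problem

**Proposition 8.** For $A$ in a complex ball about $A^0$, equation (2.4) has a solution $a(\cdot\,;A)\in C((0,s_0];H^r)$, holomorphic in $A$, with
$$\|a(s;A)-Z_s(A)\|_{H^r}\preceq s^{\delta/2}.\tag{4.1}$$
For real $A$, this solution is real. It is then the only solution in $C((0,s_0];L^2)$ that satisfies (2.5) for some $\beta>0$.

*Proof.* Since $\partial_sZ=s^{-1}\nu JZ$ and $\nu(Z)=\nu(A)$, estimate (2.8) gives
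$$e:=\partial_s(\Pi Z)-\tfrac12JD^2\Pi Z-\mathcal M(s,\Pi Z)=O(s^{\delta-1})\quad\text{in }H^r.$$
The function $a=\Pi Z+Py$ solves (2.4) if $\partial_sy=\mathcal R(s,y)$, where
$$\mathcal R(s,y)=P^{-1}\big[\mathcal M(s,\Pi Z+Py)-\mathcal M(s,\Pi Z)-s^{-1}VPy-\mathcal Ey-e\big].$$
If $\|y\|_{H^r}\le s^{\delta/2}$, then $a-Z=O(s^{\delta/2})$ in $H^r$, and so
$$\|d_a\mathcal M(s,a)-s^{-1}V\|_{\mathcal A^r}\preceq s^{\delta/2-1}.\tag{4.2}$$
Thus, for $A$ in a small ball and such $y$,
$$\|\mathcal R(s,0)\|_{H^r}\lesssim s^{3\delta/4-1},\qquad\|d_y\mathcal R(s,y)\|_{H^r\to H^r}\lesssim s^{\delta/4-1}.$$
For small $s_0$, the map $y\mapsto\int_0^s\mathcal R(s',y(s'))\,ds'$ is therefore a contraction of the set $\{\sup_{s\le s_0}s^{-\delta/2}\|y(s)\|_{H^r}\le1\}$. Its iterates from $0$ are holomorphic in $A$ and converge uniformly. This proves existence and (4.1).

For uniqueness we may take $A=A^0$. The difference $w$ of two solutions satisfying (2.5) solves $\partial_sw=(L+B)w$, with $\|B\|_{L^\infty}\lesssim s^{\beta-1}$ and $\|w\|_{L^2}\lesssim s^\beta$ for some $\beta\in(0,\delta]$. By Corollary 7, $\Xi^{-1}P^{-1}w$ is constant in $s$. It tends to $0$ in $L^2$, so $w=0$.

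Finally, for real $A$ the pair $(\bar a_2,\bar a_1)$ solves (2.4) and satisfies (2.5). Hence it equals $a$. ∎

## 5. Removing the loss

The complexification of $G_+$ is
$$G(b)=e^{\Theta J}b,\qquad\Theta=\Lambda(D)\nu(b).$$
It is entire from $H^\rho$ to $H^{\rho'}$ whenever $1/2<\rho'<\rho$. With $A=G(b)$, we have $A^\flat e^{\Theta J}=b^\flat$, and therefore
$$dG(b)=(I+N_\Lambda)\,e^{\Theta J}.\tag{5.1}$$
The unbounded factor here is the one that appears in Proposition 6(c). Define
$$K(b)=e^{-s_0JD^2/2}\,a(s_0;G(b)).$$
By uniqueness, $K$ does not depend on the auxiliary indices at real points. By holomorphy, the same holds near real points.

**Lemma 9.** Let $1/2<r<\rho$, and let $b^0\in H^\rho$ be real. For every sufficiently small $s_0$, there is a complex ball $\mathcal B\subset H^\rho$ about $b^0$ on which $K:\mathcal B\to H^r$ is bounded and holomorphic. For $0\le m\le r$, the derivative $dK(b)$ extends to an isomorphism of $H^m$, bounded together with its inverse uniformly on $\mathcal B$. Moreover,
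$$\|K(b)-K(b')\|_{H^m}\simeq\|b-b'\|_{H^m}\qquad(b,b'\in\mathcal B).\tag{5.2}$$

*Proof.* Apply Proposition 8 with $A^0=G(b^0)$ and an index $\sigma\in(r,\rho)$. For $h\in H^\rho$, let $w(s)=d_b[a(s;G(b))]h$. This function solves $\partial_sw=(L+B)w$, where $B$ is the matrix in (4.2). Cauchy's estimate applied to (4.1), together with (5.1) and (2.6), gives
$$\|w-s^{\nu J}(I+N\log s+N_\Lambda)e^{\Theta J}h\|_{L^2}\preceq s^{\delta/2}\|h\|_{H^\rho}.$$
By Proposition 6(c), the same bound holds for $w-Pe^{\Theta J}h$. Hence $P^{-1}w\to e^{\Theta J}h$ in $L^2$ as $s\to0$. Corollary 7 now gives $w=P\Xi e^{\Theta J}h$, that is,
$$dK(b)=e^{-s_0JD^2/2}\,P(s_0)\,\Xi(s_0)\,e^{\Theta J}.$$
Each factor is an isomorphism of $H^m$, with uniform bounds.

By Cauchy's estimate, $b\mapsto dK(b)$ is continuous in the operator norm of $H^m$. On a smaller ball, $\int_0^1dK(b'+z(b-b'))\,dz$ is therefore close to $dK(b^0)$. This gives (5.2). ∎

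We now recover the full norm from the symmetries of the equation. The argument is a form of nonlinear interpolation, in the spirit of [T].

Fix $X=X^{\sigma,\ell}$. Its complexification, on the Fourier side, is
$$Y=\{b\in H^{\sigma,\ell}(\mathbb R;\mathbb C^2):\ \xi^\mu b\in L^2\}.$$
Put $\mathsf T_cb=b(\cdot+c)$, $\mathsf M_cb=e^{c\xi J}b$ and $m=\sigma-\frac12$. For any fixed $c_0\in(0,\frac12)$,
$$\|b\|_Y^2\simeq\|b\|_{H^m}^2+\int_0^{c_0}\|\mathsf T_cb-b\|_{H^m}^2\frac{\log^{2\ell}(1/c)}{c^2}\,dc+\mu\sup_{0<c<c_0}\frac{\|\mathsf M_cb-b\|_{L^2}^2}{c^2}.\tag{5.3}$$
Indeed, $\int_0^{c_0}|e^{ick}-1|^2c^{-2}\log^{2\ell}(1/c)\,dc\simeq|k|\log^{2\ell}|k|$ for large $|k|$, and the supremum equals $\|\xi b\|_{L^2}^2$. The last term is omitted when $\mu=0$.

Equation (2.4) is invariant under $a\mapsto\mathsf T_ca$ and under
$$a\mapsto e^{sJD^2/2}\mathsf M_ce^{-sJD^2/2}a=e^{(c\xi+sc^2/2)J}a(s,\xi+sc).$$
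These transformations replace a real state $A$ in (2.5) by $\mathsf T_cA$ and $\mathsf M_cA$, respectively. For the second one we use that $\|Z_s\|_{H^r}$ grows at most like a power of $\log(1/s)$. Also, $G$ commutes with $\mathsf T_c$ and $\mathsf M_c$.

Both groups are strongly continuous on $H^\rho$. So, for $b$ in a smaller concentric ball and for small $c_0$, the points $\mathsf T_cb$ and $\mathsf M_cb$ lie in the ball with half the radius of $\mathcal B$. For such $b$,
$$K(\mathsf Rb)=\mathsf RK(b),\qquad\mathsf R\in\{\mathsf T_c,\mathsf M_c\},\quad0<c<c_0.\tag{5.4}$$
This follows from uniqueness when $b$ is real, and from the identity theorem in general.

**Lemma 10.** Let $b^0$ be real and let $s_0$ be sufficiently small.

* (a) If $b^0\in H^\rho$ with $\rho>\max\{\frac12,\sigma-\frac12\}$, and $K(b^0)\in Y$, then $b^0\in Y$.
* (b) If $b^0\in Y$, then $K$ is a biholomorphism between neighbourhoods of $b^0$ and $K(b^0)$ in $Y$.

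*Proof.* Choose $r$ with $\max\{\frac12,m\}<r<\rho$. By (5.2) and (5.4),
$$\|\mathsf RK(b)-K(b)\|_{H^n}\simeq\|\mathsf Rb-b\|_{H^n},\qquad n\in\{0,m\}.$$
With (5.3), this proves (a).

For (b), choose $\max\{\frac12,m\}<r<\rho<\rho'<\sigma$. The same estimate shows that $K$ is bounded from a $Y$-neighbourhood of $b^0$ into $Y$. Since $K$ is holomorphic into $L^2$, it is holomorphic into $Y$. By Lemma 9, $dK(b^0)$ is injective. It remains to show that it maps $Y$ onto $Y$.

Let $g\in Y$. Lemma 9, used with the pair $(\rho,\rho')$, gives $h\in H^\rho$ with $dK(b^0)h=g$. Now use the pair $(r,\rho)$. Differentiating (5.4) gives $dK(\mathsf Rb^0)\mathsf Rh=\mathsf Rg$, so
$$dK(\mathsf Rb^0)(\mathsf Rh-h)=\mathsf Rg-g-\big(dK(\mathsf Rb^0)-dK(b^0)\big)h.$$
The last term is the derivative at $z=0$ of $K(\mathsf Rb^0+zh)-K(b^0+zh)$. We bound it by (5.2) and Cauchy's estimate, and obtain
$$\|\mathsf Rh-h\|_{H^n}\lesssim\|\mathsf Rg-g\|_{H^n}+\|h\|_{H^\rho}\|\mathsf Rb^0-b^0\|_{H^n},\qquad n\in\{0,m\}.$$
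By (5.3), $h\in Y$. The inverse function theorem proves (b). ∎

**Lemma 11.** For each $t$, the map $u(0)\mapsto U(-t)u(t)$ is an analytic diffeomorphism of $X$.

*Proof.* Put $\|u\|_{X_t}=\|U(-t)u\|_X$. By (2.3), the weighted part of this norm equals $\|a_1\|_{H^{\sigma,\ell}}$, and $\|a_1\|_\infty=|t|^{1/2}\|u\|_\infty$. So (2.1) and the Leibniz rule give, uniformly in $t\ne0$,
$$\|u_1\bar u_2u_3\cdots u_{2n+1}\|_{X_t}\lesssim\sum_j\|u_j\|_{X_t}\prod_{i\ne j}\|u_i\|_\infty.$$
Use the norm $\sup_t\|u\|_{X_t}+\|u\|_{L^4L^\infty}$ and the Strichartz estimate
$$\|u\|_{L^4L^\infty}\lesssim\|u(t_0)\|_{L^2}+\|(i\partial_t+\tfrac12\partial_x^2)u\|_{L^1L^2}.$$
If $\mu=1$, also use $H^1\subset L^\infty$. The Duhamel map for the pair $(u,\bar u)$ is then a polynomial contraction, for a time depending only on the norm of the datum. Its fixed point depends analytically on the datum.

The global solution lies in $L^4_{\rm loc}L^\infty$, and in $L^\infty_{\rm loc}L^\infty$ if $\mu=1$. Gronwall's inequality therefore bounds $\|u\|_{X_t}$ on bounded intervals. We may thus iterate the local flow, and the backward flow is its inverse. ∎

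**Proof of Theorem 1(1) and 1(2).** Let $v\in X$, and let $b$ be the real pair with $b_1=\hat v$. By Lemmas 10(b) and 11, there is a global solution with $u(0)\in X$ and
$$\mathcal FU(-1/s_0)u(1/s_0)=K(b)_1.$$
The Cauchy problem for (2.4) has uniqueness in $H^r$, so the transform (2.3) of $u$ is $a(\cdot\,;G(b))$. Thus $u$ has asymptotic state $G_+v$. Since $G_+$ is a bijection of $X^*$, this proves existence. Uniqueness is Proposition 8, and injectivity was noted after (1.2).

The map $K$ preserves real pairs. So Lemmas 10(b) and 11 show that $\Omega_+:X\to X$ is a local analytic diffeomorphism. It is injective, and hence a diffeomorphism onto an open set.

It remains to identify this set. Suppose that $v\in X^*$ and $\Omega_+v\in X$. By Lemma 11, $K(b)\in Y$ for all small $s_0$. Apply Lemma 10(a) finitely many times, raising the Sobolev index by at most $1/4$ each time. This gives $v\in X$, so $\Omega_+(X)=\mathcal O_+\cap X$. This last argument only needs $\hat v\in H^\rho$ for some $\rho>1/2$, even when $\mu=1$. ∎

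## 6. Analyticity and Taylor coefficients

**Proof of Theorem 2(1).** By (2.1), the maps $G_\pm:X^{\sigma,\ell+1}\to X^{\sigma,\ell}$ are analytic. Apply Theorem 1(2) to the factorizations
$$W_\pm=\Omega_\pm G_\mp,\qquad W_\pm^{-1}=G_\pm\Omega_\pm^{-1},\qquad S=G_+\Omega_+^{-1}\Omega_-G_+.\tag{6.1}$$
All these maps fix $0$. ∎

**Proof of Theorem 3.** Convergence and the bounds on $F_n$ are Cauchy's estimates for the analytic maps of Theorem 2. We derive (1.4) using only Theorem 2(1).

Let $u^\varepsilon$ be the solution with datum or asymptotic state $\varepsilon v$ at $t_0$. Then $u^\varepsilon(0)$ and $u^\varepsilon_\pm$ are analytic near $\varepsilon=0$, with values in some $X^{\rho,0}$. Write $U(-t)u^\varepsilon(t)=\sum\varepsilon^ng_n(t)$. Equation (1.1) gives $g_1'=0$ and $g_n'=-i\mathcal I_n$.

Let $A(\varepsilon)$ be the holomorphic extension of the real pair with first component $\hat u_+^\varepsilon$. Apply (4.1) at $A^0=0$, together with $\|(e^{-sJD^2/2}-1)Z\|_{L^2}\lesssim s^{1/4}\|Z\|_{H^r}$. For some $\beta>0$,
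$$\|e^{-sJD^2/2}a(s;A(\varepsilon))-Z_s(A(\varepsilon))\|_{L^2}\lesssim s^\beta,$$
uniformly for $\varepsilon$ in a complex disc. By Cauchy's formula, $\hat g_n(t)$ differs by $O(t^{-\beta})$ from the coefficient of $\varepsilon^n$ in $e^{-i\nu(A(\varepsilon))\log t}A_1(\varepsilon)$.

Since $A(0)=0$, this coefficient is a polynomial in $\log t$. Its constant term is the $n$-th Taylor coefficient of $\hat u_+^\varepsilon$. The same argument applies at $-\infty$. Thus the finite part of $g_n$ at $\pm\infty$ is the $n$-th Taylor coefficient of $u_\pm^\varepsilon$.

It follows that $g_1=v$, and that for $n\ge2$ the value or finite part of $g_n$ is $0$ at $t_0$ and $F_n(v)$ at $t_1$. This is (1.4). The even terms vanish by induction. ∎

For example, the cubic coefficient of $W_-$ is
$$-i\lambda\lim_{t'\to\infty}\Big(\int_{-t'}^0U(-t)\big(|U(t)v|^2U(t)v\big)dt-\log t'\;\mathcal F^{-1}(|\hat v|^2\hat v)\Big).$$
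The cubic coefficients agree with those of [C] after two misprints in the arXiv text are corrected. The counterterm in $w_2$ needs a minus sign, and the second integral in $\mu_2$ needs a factor $-i$.

## 7. The integrable case

We use the following result [DZ, Theorem 1.10]. Let $q$ solve $iq_t+q_{xx}=2|q|^2q$ with $q(0)\in\Sigma$. Let $\mathsf r$ be the reflection coefficient of $q(0)$, so that $\mathsf r\in\Sigma$ and $\|\mathsf r\|_\infty<1$. Put $\nu=-\frac1{2\pi}\log(1-|\mathsf r|^2)$. For $0<\beta<\frac14$, uniformly in $z=x/2t$ as $t\to+\infty$,
$$q(t,x)=t^{-1/2}\alpha(z)e^{ix^2/4t-i\nu(z)\log2t}+O(t^{-1/2-\beta}),$$
where $|\alpha|^2=\nu/2$ and
$$\arg\alpha(z)=-2\int_{-\infty}^z\log(z-y)\,d\nu(y)+\tfrac\pi4+\arg\Gamma(i\nu(z))+\arg\mathsf r(z).$$

**Proof of Theorem 1(3).** First let $u(0)\in\Sigma$, and put $q(t)=\sqrt\lambda\,u(2t)$. The operator $\nu\mapsto\int_{-\infty}^z\log(z-y)\,d\nu(y)$ is the Fourier multiplier $-(\log|D|+\gamma+\frac{i\pi}2{\rm sgn}\,D)$. So the $L^\infty$ part of (1.2) holds with
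$$\hat u_+=\mathsf r\,\Big(\frac\nu{\lambda|\mathsf r|^2}\Big)^{1/2}\exp i\Big(\arg\Gamma(1+i\nu)+(2\log|D|+2\gamma+i\pi\,{\rm sgn}\,D)\nu\Big).\tag{7.1}$$
We have $\xi\hat u_+\in L^2$. Also $\|\xi a_1(s)\|_{L^2}=\|xu(t)\|_{L^2}/t$ is bounded for $t\ge1$, because $\frac d{dt}\|xu\|_{L^2}\le\|\partial_xu\|_{L^2}$. Splitting at $|\xi|=s^{-\beta}$ gives the $L^2$ part of (1.2), with exponent $\beta/2$.

Let $\frac12<\sigma'<\sigma<1$. The quotient $\nu/|\mathsf r|^2$ is a smooth positive function of $|\mathsf r|^2\in[0,1)$. So, by (2.1) and (2.2), the right side of (7.1) is continuous from $\{\mathsf r\in H^\sigma:\|\mathsf r\|_\infty<1\}$ to $H^{\sigma'}$.

The map $q\mapsto\mathsf r$ is continuous from $\mathcal FH^\sigma$ into this set (compare [CP]). To see this, recall that $\mathsf r=\mathsf b/\mathsf a$, up to signs and conjugations of the two factors. Here $|\mathsf a|^2-|\mathsf b|^2=1$, and $\mathsf a-1$ and $\mathsf b$ are the sums, over even $n\ge2$ and odd $n$ respectively, of
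$$\int_{x_1<\dots<x_n}q(x_1)\bar q(x_2)q(x_3)\cdots e^{-iz(x_1-x_2+x_3-\cdots)}dx.$$
Use $\langle x_1-x_2+\cdots\rangle^\sigma\le\sum_j\langle x_j\rangle^\sigma$, and apply Minkowski's inequality in the $n-1$ ordered variables other than $x_j$. The $H^\sigma$ norm of the $n$-th term is then
$$\lesssim n\,\|q\|_{\mathcal FH^\sigma}\|q\|_{L^1}^{n-1}/(n-1)!.$$
So these series of continuous polynomials converge uniformly on bounded sets. Since $|\mathsf a|\ge1$ and $\mathsf a$ is bounded, the claim follows.

Now let $u_0\in\mathcal FH^\sigma$, and choose $u_0^n\in\Sigma$ converging to $u_0$ in $\mathcal FH^\sigma$. By the continuity just shown, the states $u_+^n$ converge in $\mathcal FH^{\sigma'}$ to some $u_+$. By Theorem 2(1), $W_+$ is continuous on all of $\mathcal FH^{\sigma'}$, with values in $L^2$. Hence
$$u_0=\lim W_+u_+^n=W_+u_+.$$
This proves the case $\mu=0$. The last paragraph of Section 5 gives the case $\mu=1$. ∎

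**Proof of Theorem 2(2).** Let $\lambda>0$ and $u(0)\in\Sigma$. Conjugating the potential replaces $\mathsf r(z)$ by $\overline{\mathsf r(-z)}$. By time reversal, $\hat u_-$ is therefore given by (7.1) with the signs of $\arg\Gamma$, $\log|D|$ and $\gamma$ reversed. Comparing the two formulas gives (1.3). By density and continuity of $W_\pm^{-1}$, it holds for all $u(0)\in X^*$, and hence for all $v\in X^*$.

For every real $\lambda$, the right side of (1.3) is analytic from $X^{\sigma,\ell+1}$ to $X^{\sigma,\ell}$. This follows from (2.1), (2.2) and the holomorphic functional calculus.

On each side of (1.3), the Taylor coefficient of degree $2n+1$ is $\lambda^n$ times a polynomial independent of $\lambda$. For $S$, this follows from (1.4). The coefficients agree for $\lambda>0$, and hence for all $\lambda$. So (1.3) holds near $0$ in $X^{\sigma',0}$ for $\frac12<\sigma'<\sigma$, and in particular near $0$ in $X^{\sigma,\ell+1}$. ∎

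## 8. Sharpness

**Proof of Theorem 2(3).** We may assume $\ell<\ell'\le\ell+1$. Choose a real function $g$, supported in $[-1,1]$, with
$$|g|\le\tfrac12,\qquad g\in H^{\sigma,\ell+1}\setminus H^{\sigma,\ell'+1}.$$
Such a $g$ exists by the closed graph theorem, since the two norms are not equivalent on functions with this support. Take a real $\zeta\in C_c^\infty$ equal to $1$ on $[-2,2]$, and put $\hat v=\varepsilon\zeta\sqrt{1+g}$ with $\varepsilon>0$. Then $v\to0$ in $X^{\sigma,\ell+1}$ as $\varepsilon\to0$, and $|\hat v|^2=\varepsilon^2(\zeta^2+g)$.

We claim that, for every real $c\ne0$,
$$\hat v\,e^{i\vartheta}\notin H^{\sigma,\ell'},\qquad\text{where }\vartheta=c\,\Lambda(D)|\hat v|^2.\tag{8.1}$$
Suppose otherwise. Dividing by $\hat v$ shows that $e^{i\vartheta}$ is locally in $H^{\sigma,\ell'}$ on $(-2,2)$. Since $\vartheta$ is continuous, local branches of the logarithm and (2.1) give the same for $\vartheta$, and hence for $\Lambda(D)g$.

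Away from the origin, the convolution kernel of $\Lambda(D)$ is $-e^{-|\xi|}/|\xi|$. So outside $[-1,1]$, the function $\Lambda(D)g$ is smooth and all its derivatives decay exponentially. Thus $\Lambda(D)g\in H^{\sigma,\ell'}$. This gives $g\in H^{\sigma,\ell'+1}$, a contradiction, and proves (8.1).

In particular, $G_\pm v\notin X^{\sigma,\ell'}$. By (6.1) and Theorem 1(2), $W_\pm v=\Omega_\pm G_\mp v\notin X^{\sigma,\ell'}$.

The datum $\Omega_\pm v$ is small in $X^{\sigma,\ell+1}$, while $W_\pm^{-1}\Omega_\pm v=G_\pm v\notin X^{\sigma,\ell'}$.

Finally, consider the cubic case. The multiplier $4\log|D|-2\Lambda(D)$ maps $H^{\sigma,\ell+1}\cap L^1$ into $H^{\sigma,\ell+1}$. By (1.3), $\widehat{Sv}$ therefore equals $\hat v\,e^{2i\lambda\Lambda(D)|\hat v|^2}$ times an invertible element of $\mathbb C\oplus H^{\sigma,\ell+1}$. So (8.1) gives $Sv\notin X^{\sigma,\ell'}$. ∎

For non-cubic $f$, we do not determine whether $S$ loses the second logarithm allowed by Theorem 2(1), nor when $\mathcal O_\pm=X^*$.
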